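\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Exp}{\mathsf{Exp}}

\title{A simple proof of arm exposition for planar percolation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gassmann, Manolescu and Mohanarangan recently isolated the geometric content of arm separation: under any planar percolation measure conditioned on a polychromatic arm event, an exploration can reveal ``exposed'' arms with probability bounded from below.

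We give a simpler proof of their theorem. The tubes exposing the arms are parallel spirals, fixed before any cell is revealed. A pigeonhole argument shows that one of boundedly many such families suits the configuration, and the arms are then found by exploring leftmost and rightmost crossings. The quality of the tubes is polynomial, rather than exponential, in the number of arms.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in planar percolation require prolonging arms, that is, disjoint paths of given colours crossing an annulus. This is difficult when the arms end close to one another. Kesten's arm-separation lemma \cite{Kes87} removes the difficulty for Bernoulli percolation; see \cite{Nol08} for a full account and \cite{CDH16} for the FK-Ising model. These proofs use Russo--Seymour--Welsh (RSW) estimates over many scales.

Gassmann, Manolescu and Mohanarangan \cite{GMM26} discovered that the core of the statement holds for every percolation measure. Conditionally on a polychromatic arm event, one can reveal, with uniformly positive probability, paths of the right colours that are \emph{exposed}: each is accessible through its own unexplored tube. They deduce arm separation for critical FK-percolation with $1\le q\le4$, in the strong form conjectured by Garban, Pete and Schramm \cite[Conjecture~A.4]{GPS13}. That form had been obtained in the half-plane, for site percolation on the triangular lattice, by Du, Gao, Li and Zhuang \cite{DGLZ24}.

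The purpose of this paper is to give a simpler, self-contained proof of the exposition theorem of \cite{GMM26}, in its full generality and in both directions at once.

\subsection{Definitions and main result}

We work in the framework of \cite{GMM26}. A \emph{tiling} $\calG$ is a locally finite family of closed Jordan domains with rectifiable boundaries, its \emph{cells}, which cover $\bbR^2$, have disjoint interiors and meet at most three at a point. A configuration gives each cell a colour, $0$ or $1$, and a \emph{percolation measure} is any probability measure on $\{0,1\}^\calG$. A \emph{cell-path} is a sequence of distinct cells, each adjacent to the next. We identify sets of cells with their unions, but call cell-paths disjoint as soon as they share no cell.

Write $\La_r=[-r,r]^2$ and let $\Ann(r,R)$ be the closure of $\La_R\setminus\La_r$. A sequence $\sigma\in\{0,1\}^N$ is \emph{polychromatic} if it is not constant. The event $A_\sigma(r,R)$ occurs if $\partial\La_r$ is joined to $\partial\La_R$ by $N$ disjoint cell-paths, the \emph{arms}, whose colours in counterclockwise order are $\sigma_1,\dots,\sigma_N$. Arms are always trimmed so that only one of their cells meets each of the two boundaries.

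Given a square grid of mesh $2\eta\rho$, a \emph{tube of quality $\eta$ at scale $\rho$} is the union $T$ of a sequence of at most $\eta^{-2}$ distinct closed squares of the grid, each sharing a side with the next. The first and last squares are its \emph{starting} and \emph{ending boxes}, and a \emph{crossing} of $T$ is a curve in $T$ joining them.

Let $\Exp$ be an explored set, meaning the set of cells revealed by an algorithm as in Section~\ref{sec:trees}. A tube $T$ \emph{exposes} a cell-path $\gamma\subset\Exp$ if every crossing of $T$ meets $\gamma$, and if the component of the starting box in $T\setminus\gamma$, called the \emph{exposition zone}, is disjoint from $\Exp$. We say that $\Exp$ \emph{$\eta$-exposes paths of colours $\sigma$ towards the outside} if
\begin{enumerate}[label=(\roman*)]
\item all cells of $\Exp$ meet $\Ann(r,R)$;
\item $\Exp$ contains $N$ disjoint cell-paths starting on $\partial\La_r$, whose colours in counterclockwise order are $\sigma_1,\dots,\sigma_N$;
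\item these paths are exposed, with disjoint exposition zones, by tubes of quality $\eta$ at scale $R$ that lie in $\Ann(R/2,(1+2\eta)R)$ and have their starting boxes outside\footnote{Such a box necessarily touches $\partial\La_R$, so this is a condition on its interior.} $\La_R$.
\end{enumerate}
For exposition \emph{towards the inside}, the paths start on $\partial\La_R$, while the tubes are at scale $r$, lie in $\Ann((1-2\eta)r,2r)$ and have their starting boxes in $\La_r$.

\begin{thm}[{Arm exposition, \cite[Theorem~1]{GMM26}}]\label{thm:main}
For every $N\ge2$ there are $\eta,c>0$ with the following property. Let $\sigma\in\{0,1\}^N$ be polychromatic, let $0<r<R/2$, and let $\calG$ be a tiling whose cells meeting $\La_R$ have diameter at most $\eta R$. Then there is an explored set $\Exp$ such that
\[
\bbP\big[\Exp\text{ $\eta$-exposes paths of colours $\sigma$ towards the outside}\,\big|\,A_\sigma(r,R)\big]\ge c
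\]
for every percolation measure $\bbP$ with $\bbP[A_\sigma(r,R)]>0$. The same holds towards the inside, the assumption on $\calG$ being then that cells meeting $\La_{2r}$ have diameter at most $\eta r$.
\end{thm}

\subsection{Comments}

\subsubsection*{Idea of the proof}
Suppose that several arms all run across a band of parallel lanes, coming from the right. They are then easy to expose. Explore the leftmost one up to the far side of the band and reserve the farthest lane for it. Explore the next one until it reaches the reserved region, give it the next lane, and so on.

It remains to find such a band in the annulus. We let it spiral from the boundary down to an explored interface. For a suitable slope, every arm must run across it. For a suitable position, every arm gets to the middle of the band before touching it from the opposite side. The procedure above is then applied once in each half of the band.

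\subsubsection*{Comparison with the original proof}
The proof in \cite{GMM26}, which is the only one we know of, goes through an exposition theorem for rectangles. There, the tubes are built during the exploration. At each of $N$ stages, a coin decides between the leftmost and the rightmost crossing, all existing tubes are halved lengthwise, the target line is raised, and a new tube is assembled from halves of two old ones. This algorithm is then adapted to a slit annulus.

Here there is no rectangle theorem, no tube is ever cut or modified, and no random choice is made once the exploration has begun. The tubes play no part in the induction, which keeps track of a single condition. What makes this possible is the use of spirals together with Lemma~\ref{lem:corridor}; these are the new ingredients.

\subsubsection*{Borrowed ideas}
From \cite{GMM26} we take the first step, which is to explore an interface part of the way across the annulus and to draw slits from the boundary to it. We also take from there the ideas of avoiding the starting points of the arms by the pigeonhole principle, of guessing the cyclic shift of $\sigma$, of exploring from both sides, and of stopping an arm at the region reserved for its predecessor. Successive leftmost crossings are a classical tool \cite{Kes82,Kes87}. The random labels of Section~\ref{sec:proof} are an instance of the colour-coding of Alon, Yuster and Zwick \cite{AYZ95}. They only serve to handle cells that enter the annulus in several places.

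\subsubsection*{Constants}
The proof gives $\eta$ of order $N^{-3}$, whereas repeated halving makes $\eta$ exponentially small in $N$. It gives $c$ of order $N^{-N-4}$, which is worse than in \cite{GMM26}. The factor $N^{-N}$ is due to the labels and disappears when they are not needed.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:exploration} fixes the setting and recalls how leftmost crossings are explored. The spiral band is found in Section~\ref{sec:corridor}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Exploration algorithms}\label{sec:exploration}

\subsection{Decision trees}\label{sec:trees}

An \emph{exploration algorithm}, or random decision tree, reveals cells one at a time. It decides which cell comes next, or whether to halt, from the colours seen so far and from auxiliary randomness independent of the configuration. An \emph{explored set} is the set of cells revealed when such an algorithm halts. Our algorithm draws all its randomness at the outset, in the form of a \emph{guess}, and halts whenever an instruction cannot be carried out.

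\subsection{The annulus and its tiles}\label{sec:tiles}

For exposition towards the outside, set $\rho=R$ and call $\partial\La_r$ the \emph{source}. Towards the inside, set $\rho=r$ and call $\partial\La_R$ the source. Define the \emph{level} of a point $z$ by
\[
v(z)=4\pm20\big(\|z\|_\infty/\rho-1\big),
\]
with the sign $+$ in the first case and $-$ in the second. Thus $\partial\La_\rho$ is at level $4$, the source is below level $-5$, and $\{-1\le v\le4\}$ is $\Ann(3R/4,R)$ or $\Ann(r,5r/4)$. From here on, the two cases are identical.

The boundaries of the cells form a locally finite graph with vertices of degree three. In particular, cells that meet share an edge. As edges have finite length, almost every level line of $v$ avoids the vertices and meets the edges at finitely many points, crossing them each time. Fix two such lines. The \emph{top} has its level in $(3,4)$. The \emph{bottom} lies just above the source, so close to it that every cell meeting the region between the two also meets the source.

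Let $\calA$ be the closed annulus between the bottom and the top. Its universal cover $\Sigma$ is a horizontal strip with coordinates $(\theta,v)$, where $2\pi\theta$ is the argument. The edges cut $\calA$ into finitely many closed \emph{tiles}, which inherit the colours of their cells and which we lift to $\Sigma$. A cell in $\calA$ that meets neither the top nor the bottom is a single tile. A cell meeting the bottom is called a \emph{source cell}. It may contain several tiles, called \emph{source tiles}, and each of these has an arc on the bottom.

By a \emph{path} we mean a simple curve $\gamma$ that starts on the bottom, away from the edges, and runs through the interiors of a sequence $[\gamma]$ of distinct tiles, passing from each to the next at a single point that is not a vertex.

We use two standard facts about a closed Jordan domain $Q$.
\begin{enumerate}[label=(T\arabic*)]
\item A crosscut divides $Q$ into two Jordan domains, and two curves in $Q$ with interlaced endpoints on $\partial Q$ must meet \cite{New51}.
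\item Let $\partial Q$ be split into four arcs. If two opposite arcs are contained in disjoint closed sets $F_1$ and $F_2$, respectively, then the other two are joined by a curve in $Q\setminus(F_1\cup F_2)$. This is the Hex theorem \cite{Gal79}, applied to a sufficiently fine board.
\end{enumerate}

\subsection{Leftmost crossings}

A \emph{quad} is a closed Jordan domain $Q\subset\Sigma$ whose boundary is split into four consecutive arcs: the \emph{base}, which is the intersection of $Q$ with the bottom; the \emph{stem}; the \emph{target}, which runs along edges; and the \emph{far side}. We assume that the edges cut $Q$ into finitely many closed connected \emph{pieces}.

Suppose that some of the pieces that are whole tiles are declared \emph{good}, that all other pieces are \emph{bad}, and that one can \emph{test} whether a piece is good by revealing its cell. A \emph{crossing} of $Q$ is a path that uses only tiles contained in $Q$ and ends on the target or the far side, at a point that is neither a vertex nor a corner of $Q$. It meets no piece other than its own tiles, and its \emph{left} is the side containing the stem. A crossing is \emph{good} if it ends on the target and all its tiles are good.

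\begin{lem}\label{lem:leftmost}
Assume that $Q$ has a good crossing. As long as some untested piece meets the stem or a tested bad piece, test it. When this procedure ends, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every good crossing $\beta$, each tested piece is a tile of $\beta$ or lies to the left of $\beta$.
\item Some good crossing $\gamma$ uses only tested tiles, of which only the first is a source tile.
\item If a crossing $\beta'$ lies to the right of some good crossing and shares no tile with it, then $\beta'$ lies to the right of $\gamma$ and shares no tile with $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We argue by induction on the order of the tests. The stem and the bad pieces tested so far lie strictly to the left of $\beta$. The next piece meets one of them. Unless it is a tile of $\beta$, it is disjoint from $\beta$, and so lies strictly to its left too.

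(b) Let $F_1$ be the union of the stem and the tested bad pieces, and $F_2$ that of the far side and the untested pieces. These sets are disjoint, by (a) and because the procedure has ended. The curve given by (T2) joins the base to the target and meets only tested good tiles. Since tiles that meet share an edge, these tiles contain a good crossing. Take one with as few tiles as possible.

(c) By (a), no tile of $\beta'$ is tested. The stem and the tested pieces therefore form a connected set that avoids $\beta'$. This set contains $\gamma$, so $\gamma$ lies to the left of $\beta'$.
\end{proof}

\section{Producing a good band}\label{sec:corridor}

Fix a configuration in $A_\sigma(r,R)$ and $N$ arms realising the event. Draw the arms as disjoint paths in $\calA$, stopped on first reaching level $2$. Only the first tile of each is a source tile, and these $N$ tiles belong to distinct cells.

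\subsection{The wall}\label{sec:wall}

The edges separating tiles of different colours form disjoint simple curves, the \emph{interfaces}. Reveal the source cells. Then follow the interfaces that start on the bottom, one after the other, revealing the cells along them, and stop as soon as level $1$ is reached. The \emph{wall} $K$ is the union of the curves followed; we also write $K$ for its preimage in $\Sigma$.

Level $1$ is indeed reached. Between two arms of different colours, the bottom contains an odd number of endpoints of interfaces. Interfaces do not meet the arms, so these endpoints cannot all be paired below level $1$. This is the only place where $\sigma$ needs to be polychromatic.

Note that $K$ lies in $\{v\le1\}$, that it avoids the arms, and that each of its points is joined to the bottom within $K$. The cells revealed so far are source cells or meet $K$.

\subsection{Spiral slits}

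Set $M=(2N+1)^2$. For a \emph{slope} $w\in\{0,4,8,\dots,4(N+1)\}$, define a new horizontal coordinate on $\Sigma$ by
\[
u=M(\theta-wv).
\]
A full turn around the annulus adds $M$ to $u$, and the lines of constant $u$ project to parallel spirals. Take $\eta$, with $1/(2\eta)$ an integer, so small that for every slope
\begin{equation}\label{eq:small}
\begin{gathered}
\text{$u$ and $v$ vary by at most $\tfrac1{10}$ on any connected set}\\
\text{of diameter at most $3\eta\rho$ that meets $\{-1\le v\le4\}$.}
\end{gathered}
\end{equation}
The gradients of $u$ and $v$ near that region are $O(N^3/\rho)$, so $\eta$ of order $N^{-3}$ will do. The bound applies to the cells meeting the region, and to squares of side $2\eta\rho$.

We now choose the slope. The wall contains an arc crossing $\{0\le v\le1\}$ upwards, and each arm contains an arc crossing $\{1\le v\le2\}$ upwards. If $\theta$ increases by $\Delta$ along one of these $N+1$ arcs, then $u$ increases by $M(\Delta-w)$. At most one slope satisfies $|\Delta-w|<2$, and there are $N+2$ slopes. We may thus fix $w$ so that \emph{along each of these arcs, $u$ changes by at least $2M$}.

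In particular, any vertical strip $\{x\le u\le x+1\}$ is crossed from side to side by some lift of the arc of the wall. Hence
\begin{equation}\label{eq:hit}
\text{any curve from the top to level $0$ on which $u$ varies by at most $1$ meets $K$.}
\end{equation}

For each $j\in\bbZ$, fix a simple curve along the edges that leaves the top, never returns to it, and reaches level $0$ while staying in $\{|u-j|<\frac14\}$. By \eqref{eq:small}, there is one in the boundaries of the cells met by the line $\{u=j\}$. We make these choices $M$-periodic in $j$, and dependent only on $\calG$ and $w$. The \emph{slit} $\ell_j$ is the part of this curve from the top to its first point on $K$. The slits are pairwise disjoint.

Extend $\ell_j$ by following the interface that it hits back to its starting point. This gives a simple curve $\varphi_j$ from the top to the bottom, with $\varphi_j\setminus\ell_j\subset K$. As $\varphi_j$ runs along edges, every tile lies on one side of it.

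\begin{lem}\label{lem:block}
Let $\beta$ be a curve in $\Sigma\setminus K$ that meets $\ell_i$ and $\ell_j$, where $i<j$. Then $\beta$ meets every curve $\delta$ from the top to $K$ that stays in $\{i+\frac14\le u\le j-\frac14\}$. In particular, it meets $\ell_m$ for all $i<m<j$.
\end{lem}

\begin{proof}
Extend $\delta$ to the bottom within $K$. Form a second curve by going down $\ell_i$, along $\beta$, and up $\ell_j$. Its endpoints lie on the top, on either side of the starting point of $\delta$, so the two curves meet. The second curve avoids $K$, and its parts in $\ell_i$ and $\ell_j$ avoid $\delta$. Hence $\beta$ meets $\delta$.
\end{proof}

\subsection{Left and right arms}

The band will be formed by the slits $\ell_{-N},\dots,\ell_N$, whose next lift is $\ell_{M-N},\dots,\ell_{M+N}$. The following lemma positions it.

\begin{lem}\label{lem:corridor}
There is $s\in\{0,\dots,2N\}$ such that, after subtracting $s(2N+1)$ from $u$ and from the indices of the slits, the arms have lifts $\alpha_1,\dots,\alpha_N$, numbered from left to right by their starting points, with the following properties for some $0\le p\le N$.
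\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\alpha_i$ starts to the right of $\varphi_j$ for $j\le N$, and to the left of $\varphi_j$ for $j\ge M-N$.
\item For $i\le p$, the path $\alpha_i$ reaches $\ell_0$ before meeting any $\ell_j$ with $j\ge M-N$.
\item For $i>p$, the path $\alpha_i$ reaches $\ell_M$ before meeting any $\ell_j$ with $j\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
Follow a lift of an arm and record the indices of the slits it has met. By Lemma~\ref{lem:block}, they form an interval of $\bbZ$, which grows by one element at a time. This interval reaches size $M$: every slit descends from the top to level $1$ or lower, while $u$ changes by at least $2M$ along an arc of the arm in $\{1\le v\le2\}$. Write
\[
\{b\}\qquad\text{and}\qquad I=\{a,\dots,a+M-1\}
\]
for the interval when it has size $1$ and size $M$, respectively. Modulo $M$, the numbers $a$ and $b$ do not depend on the lift.

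The arms thus mark at most $2N$ residues modulo $M$. The $2N+1$ blocks $s(2N+1)+\{-N,\dots,N\}$ are disjoint modulo $M$, so one of them has no marked residue. Shift it to $\{-N,\dots,N\}$, and lift each arm so that $N<b<M-N$.

Following an arm up to $\ell_b$ and then $\ell_b$ up to the top, we avoid every $\varphi_j$ with $j\ne b$. This gives (i). Next, $b\in I$ and $|a|>N$. If $a<-N$, then $I$ contains $0$ but no $j\ge M-N$, and we speak of a \emph{left arm}. If $a>N$, then $I$ contains $M$ but no $j\le N$, and we speak of a \emph{right arm}. Stopped at $\ell_0$ and $\ell_M$ respectively, the left and right arms are disjoint crosscuts of the region between $\varphi_0$ and $\varphi_M$. By (T1), the left arms come first.
\end{proof}

From now on, the $\alpha_i$ are stopped at $\ell_0$ or $\ell_M$ as in this proof, and $Q_0$ denotes the closed region between $\varphi_0$ and $\varphi_M$. These two curves are consecutive lifts of one simple curve of $\calA$, so $Q_0$ contains exactly one lift of each tile. The colours $\sigma'_1,\dots,\sigma'_N$ of $\alpha_1,\dots,\alpha_N$ form a cyclic shift $\sigma'$ of $\sigma$.

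\section{Exposition in an annulus: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The algorithm guesses, uniformly and independently, the slope $w$, the integers $s$ and $p$, the cyclic shift $\sigma'$, and a \emph{label} in $\{1,\dots,N\}$ for each source cell. It then reveals the wall, which determines the slits, and performs the $N$ steps below.

Keep the configuration and the arms of Section~\ref{sec:corridor}. Call the guess \emph{correct} if $w,s,p,\sigma'$ are those found there and if, for every $k$, the source cell of $\alpha_k$ has label $k$. We assume that the guess is correct and show that the algorithm succeeds. The arms $\alpha_i$ are used only in the analysis; the algorithm does not know them.

\medskip
\noindent\textbf{Initial step.}
We construct quads $Q_0\supset Q_1\supset\dots\supset Q_p$. The target of $Q_k$ is an arc $\lambda_k\subset\ell_k$ starting on the top, and its far side consists of a segment of the top and of $\varphi_M$. We maintain the following condition.
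\begin{enumerate}[leftmargin=3.5em]
\item[$(\ast_k)$] For each $i>k$, an initial part of $\alpha_i$ is a crossing of $Q_k$. It ends on $\lambda_k$ if $i\le p$, and on $\ell_M$ if $i>p$.
\end{enumerate}
Give $Q_0$ the target $\lambda_0=\ell_0$, and let the rest of $\varphi_0$ be its stem. Then $(\ast_0)$ holds by Lemma~\ref{lem:corridor}.

\medskip
\noindent\textbf{Induction step: construction.}
Let $1\le k\le p$. Declare a tile contained in $Q_{k-1}$ good if
\begin{itemize}
\item it has colour $\sigma'_k$ and lies to the left of $\varphi_{M-N}$, and
\item in the case of a source tile, it also lies to the right of $\varphi_N$ and its cell has label $k$.
\end{itemize}
By $(\ast_{k-1})$ and Lemma~\ref{lem:corridor}, an initial part of $\alpha_k$ is a good crossing. Run the procedure of Lemma~\ref{lem:leftmost} in $Q_{k-1}$, and let $\gamma_k$ be a crossing as in (b), selected by some fixed rule.

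The path $\gamma_k$ avoids $K$, since its tiles have one colour and it ends on $\lambda_{k-1}$ away from the corners. It starts to the right of $\varphi_N$ and ends to its left, so it meets $\ell_N$. By Lemma~\ref{lem:block}, it meets $\ell_k$. Let $\lambda_k$ be the part of $\ell_k$ from the top to its first point on $\gamma_k$.

Write $X_k$ for the closed part of $Q_{k-1}$ to the left of $\gamma_k$. Since $\lambda_k$ avoids $\lambda_{k-1}$, $\varphi_M$ and the bottom, it is a crosscut of the part to the right of $\gamma_k$. It divides that part into a \emph{pocket} $P_k$, bounded by arcs of $\lambda_{k-1}$, $\gamma_k$, $\lambda_k$ and the top, and a remaining domain $Q_k$. We view $Q_k$ as a quad with target $\lambda_k$, whose stem is an initial part of $\gamma_k$. See Figure~\ref{fig:step}.

\begin{figure}
\centering
\begin{tikzpicture}[x=1.1cm,y=0.95cm,font=\small]
\fill[green!20] (1,2.2) rectangle (2,4);
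\draw (0,0)--(10,0) node[right]{bottom};
\draw (0,4)--(10,4) node[right]{top};
\draw[very thick] (0.5,4)--(0.5,1.3);
\draw[thick] (0.5,1.3) .. controls (1.6,1.3) and (1.9,0.7) .. (1.8,0);
\draw[very thick,blue] (4.5,0) .. controls (4.6,1.6) and (3.8,2.2) .. (2.5,2.2) -- (0.5,2.2);
\draw[very thick] (2.5,4)--(2.5,2.2);
\draw[dashed] (5.8,0) .. controls (6,2.2) and (4.5,2.9) .. (2.5,2.9);
\draw[dashed] (7,0) .. controls (7,1.8) and (8,2.5) .. (9.5,2.5);
\draw[thick] (9.5,4)--(9.5,1.3) .. controls (9.4,0.8) and (8.7,0.8) .. (8.7,0);
\node[left] at (0.5,3.4) {$\lambda_{k-1}$};
\node[right] at (2.5,3.5) {$\lambda_k$};
\node[right] at (9.5,3.2) {$\varphi_M$};
\node at (1.1,0.55) {stem};
\node at (1.5,3.1) {$P_k$};
\node at (3,1) {$X_k$};
\node at (6.4,3.2) {$Q_k$};
\node[blue] at (4.8,0.9) {$\gamma_k$};
\node at (5.95,2) {$\alpha_{k+1}$};
\node at (7.85,1.35) {$\alpha_N$};
\end{tikzpicture}
\caption{Step $k$, in the coordinates $(u,v)$. The quad $Q_{k-1}$ is divided into $X_k$, $P_k$ and $Q_k$. This step tests pieces along $\gamma_k$ or in $X_k$, and later steps test pieces of $Q_k$. The tube exposing $\gamma_k$ comes down the shaded lane. Two of the remaining arms are dashed.}
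\label{fig:step}
\end{figure}

\medskip
\noindent\textbf{Induction step: checking the condition.}
Let $i>k$ and consider the part of $\alpha_i$ given by $(\ast_{k-1})$. It lies to the right of the good crossing given by $\alpha_k$ and shares no tile with it. By Lemma~\ref{lem:leftmost}(c), it starts on the base of $Q_k$ and uses no tile of $\gamma_k$. It can therefore leave $Q_k$ only through $\lambda_k$, and until then its tiles are contained in $Q_k$. If $i\le p$, it does reach $\lambda_k$, because it ends on $\lambda_{k-1}$, outside $Q_k$. If $i>p$, it does not, by Lemma~\ref{lem:corridor}(iii). This proves $(\ast_k)$.

\medskip
\noindent\textbf{The right arms.}
Now view $Q_p$ as a quad with target $\ell_M$, whose stem is the rest of $\varphi_M$. By $(\ast_p)$, the right arms cross it to its target. Perform the same steps for $k=N,N-1,\dots,p+1$, with left and right exchanged and $u$ replaced by $M-u$. They produce paths $\gamma_k$ and domains $X_k$, $P_k$.

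The only property of the far side used above is that the new targets do not meet it below the top. This remains true. Apart from the top, the far side is now $\varphi_0$ if $p=0$, and is contained in $\lambda_p\cup\gamma_p$ otherwise. Since the tiles of $\gamma_p$ lie to the left of $\varphi_{M-N}$, this path avoids $\ell_j$ for all $j\ge M-N$.

\medskip
\noindent\textbf{Conclusion.}
Let $\Exp$ be the set of revealed cells. They all meet $\calA\subset\Ann(r,R)$. None meets the top: for the cells of Section~\ref{sec:wall} this follows from \eqref{eq:small}, and for those tested at step $k$ from Lemma~\ref{lem:leftmost}(a) applied to $\alpha_k$, whose tiles lie below level $3$.

The tiles of $\gamma_k$ are not contained in the quads of later steps, so $\gamma_1,\dots,\gamma_N$ use distinct tiles of $Q_0$. These tiles are whole cells, except for one source tile per path, and the cells of the source tiles have distinct labels. Hence $[\gamma_1],\dots,[\gamma_N]$ define disjoint cell-paths in $\Exp$, for which we keep the same notation. They start on the source in counterclockwise order and have colours $\sigma'$, that is, colours $\sigma$ after a cyclic renumbering.

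It remains to expose them. We treat $k\le p$, the case $k>p$ being symmetric. Let $Y$ be the set of points of $\Sigma$ that can be reached from the top by a curve avoiding $\gamma_k$ in the \emph{lane} $\{|u-k+\frac12|<\frac14\}$. Such a curve starts in $P_k$ and avoids the slits, so $Y\subset P_k$. By Lemma~\ref{lem:block} it avoids $K$, so by \eqref{eq:hit} it stays above level $0$. It follows that
\begin{equation}\label{eq:clean}
\text{no cell of $\Exp$ has a lift contained in $Y$.}
\end{equation}
Indeed, a cell with such a lift is not a source cell and does not meet $K$. Moreover, by Lemma~\ref{lem:leftmost}(a) applied to $\gamma_j$, the interior of any tile tested at step $j$, wholly or in part, meets $X_j$. No $X_j$ meets the interior of $P_k$, so a tile contained in $P_k$ is never tested.

Take a grid of mesh $2\eta\rho$ whose lines contain $\partial\La_\rho$, and consider its squares that meet the projection of the segment $\{u=k-\frac12,\ -\frac12\le v\le4\}$. This spiral has length $O(N\rho)$, so for $\eta$ small there are at most $\eta^{-2}$ of them. They contain a tube $T_k$ whose starting box lies beyond $\partial\La_\rho$ and whose ending box contains the other end of the spiral. By \eqref{eq:small}, we have $|u-k+\frac12|\le\frac1{10}$ modulo $M$ and $v>-1$ on $T_k$, and $v<0$ on its ending box. In particular, $T_k$ lies in the required annulus, and the $N$ tubes, left and right, are pairwise disjoint.

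The starting box of $T_k$ lies above the top, hence avoids $\Exp$. Let $Z$ be its component in $T_k\setminus[\gamma_k]$. Each point of $Z\cap\calA$ is joined to the top within $Z\cap\calA$, so it has a lift in $Y$. As $v>0$ on $Y$, the zone $Z$ misses the ending box, which means that every crossing of $T_k$ meets $[\gamma_k]$.

Finally, suppose that a cell of $\Exp$ meets $Z$. It is not a cell of $[\gamma_k]$, and it meets neither the top nor the bottom. By \eqref{eq:small}, it has a lift that lies in the lane and meets $Y$. This lift is connected and avoids $\gamma_k$, so it is contained in $Y$, contradicting \eqref{eq:clean}. Thus $T_k$ exposes $[\gamma_k]$, and $\Exp$ $\eta$-exposes paths of colours $\sigma$.

\medskip
\noindent\textbf{Probability of success.}
For every configuration in $A_\sigma(r,R)$, the guess is correct with probability at least
\[
c=\frac1{N+2}\cdot\frac1{2N+1}\cdot\frac1{N+1}\cdot\frac1N\cdot\frac1{N^N}.
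\]
The guess is independent of the configuration, so averaging under $\bbP[\,\cdot\,|\,A_\sigma(r,R)]$ proves Theorem~\ref{thm:main}. \hfill$\square$

\end{document}
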